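\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
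\newtheorem*{exampleintro}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A non-affine Stein surface in rigid geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Maculan and Poineau's \emph{Affine vs.\ Stein in rigid geometry} is false, as is the density theorem behind it. Over every complete non-trivially valued non-Archimedean field we write down a smooth surface that has only constant regular functions and is analytically isomorphic to an affine surface. We locate the error, and give short proofs of the theorem under a density hypothesis and for varieties defined over a trivially valued subfield.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}
Fix a field $K$, complete for a non-trivial non-Archimedean absolute value. By a \emph{variety} we mean a separated scheme of finite type over a field. Call a $K$-variety $X$ \emph{Stein} when $X^\an$ is isomorphic to a closed analytic subspace of an affine space. The main theorem of Maculan and Poineau \cite[Theorem 1]{MP}\footnote{All numbers refer to the arXiv version of \cite{MP}.} makes three assertions about a Stein variety $X$:
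\begin{itemize}
\item[S$_1$.] $X$ is quasi-affine;
\item[S$_2$.] every regular function on a closed subscheme of dimension $\le 1$ extends to $X$;
\item[S$_3$.] $X$ is affine as soon as $\cO(X)$ is a finitely generated $K$-algebra or $\cO(X_\red)$ is Noetherian.
\end{itemize}
A corollary is that Stein surfaces are affine. The proof goes through a density statement \cite[Theorem 2]{MP}:
\begin{itemize}
\item[D.] for any variety $X$ and any coherent sheaf $F$ that injects into its bidual, $\Gamma(X,F)$ is dense in $\Gamma(X^\an,F^\an)$.
\end{itemize}

This note grew out of an attempt to simplify that proof. No proof at full strength can be given, because \emph{each of \textup{S$_1$, S$_2$, S$_3$} and \textup{D} is false, over every $K$}. For D a few lines are enough.

\begin{exampleintro}
Take $q\in K$ with $0<|q|<1$. Identifying $(0,z)$ with $(\infty,qz)$ in $\bbP^1\times\Gm$ produces a $\Gm$-torsor over a nodal cubic. The functions $f$ on $\bbP^1\times\Gm$ with $f(0,z)=zf(\infty,qz)$ are the local sections of a line bundle on this variety. A global section, algebraic or analytic, is constant along $\bbP^1$, so it is a function on $\Gm$ with $f(z)=zf(qz)$. The solutions are the multiples of
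\[ \sum_{n\in\bbZ} q^{n(n-1)/2}z^n. \]
This series converges on $\Gm^\an$ and is not a Laurent polynomial. Hence the line bundle has a nonzero analytic section, while its only algebraic section is $0$.
\end{exampleintro}

\subsection{Complex background}
Serre's Stein surface without non-constant regular functions is a moduli space of connections, and it is Stein thanks to the Riemann--Hilbert correspondence. That example does not survive over $K$, as Maculan proved \cite{Maculan}. Birkhoff \cite{Birkhoff} found a similar correspondence for $q$-difference equations. The series involved in it converge just because $|q|<1$, and this makes sense over $K$.

The relevant case is the linear system attached by Jimbo and Sakai \cite{JS} to the $q$-Painlev\'e VI equation, whose moduli form one of Sakai's open rational surfaces \cite{Sakai}. Its space of monodromy data was introduced by Ohyama, Ramis and Sauloy \cite{ORS}. Joshi and Roffelsen \cite{JR} identified that space with an affine Segre surface, and the correspondence is a biholomorphism \cite{JR,Roffelsen}. \emph{Our surface and the idea of the isomorphism come from these works.} What we add is a proof over $K$ and the consequences for \cite{MP}. The device of working on a bundle of odd degree is borrowed from Arinkin--Borodin \cite{AB} and Knizel \cite{Knizel}. The place to look was suggested by Ueda's study of nodal curves with non-unitary normal bundle \cite{Ueda}.

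\subsection{Main results}

\begin{theoremintro}\label{A}
There are a smooth rational surface $X$ and an affine variety $S$ over $K$ such that $\cO(X)=K$ and $X^\an\cong S^\an$. Moreover $X$ contains $\bbA^1_K$ as a closed subscheme.
\end{theoremintro}

This $X$ is Stein. It violates S$_1$, S$_2$, S$_3$, the corollary on surfaces, and D for $F=\cO_X$. The following two statements do hold.

\begin{theoremintro}\label{B}
A Stein variety $X$ such that $\cO(X)$ is dense in $\cO(X^\an)$ satisfies \textup{S$_1$, S$_2$} and \textup{S$_3$}.
\end{theoremintro}

\begin{theoremintro}\label{C}
Let $k\subset K$ be a subfield on which the absolute value is trivial, $T$ a $k$-variety, and $X=T\times_k K$. For every coherent sheaf $F$ on $T$, the space $\Gamma(X,F_K)$ is dense in $\Gamma(X^\an,F_K^\an)$. If $X$ is Stein, then it is affine.
\end{theoremintro}

Some remarks are in order.
\begin{enumerate}
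\item Theorem \ref{A} is proved in Sections \ref{sec:alg} and \ref{sec:an}. The argument is explicit, apart from GAGA and standard facts about vector bundles on $\bbP^1$. No proof in this note uses a result of \cite{MP}.
\item The faulty step of \cite{MP} is Lemma 3.5(2), as we show in Section \ref{sec:error}. The results of \cite{MP} on extending Cartier divisors precede that lemma and are not in question. The corollary on algebraic groups has a different proof in \cite{Maculan}.
\item Theorem \ref{B} is essentially the implication treated in \cite[\S\S7--8]{MP}. Our proof takes about a page: S$_1$ comes from Zariski's main theorem and S$_2$ from the maximum principle. For the Noetherian case of S$_3$ we follow Brenner's strategy \cite{Brenner}, as \cite{MP} does.
\item Theorem \ref{C} is empty in mixed characteristic. We do not characterize the Stein varieties that are affine.
\end{enumerate}

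\section{The surface: the algebraic side}\label{sec:alg}

\subsection{Statement}
Choose $\varpi\in K$ with $0<|\varpi|<1$. Let $p(t)=t^4+1$, or $p(t)=t^4+t+1$ if $K$ has characteristic $2$. Put
\[ q=\varpi^4,\qquad \tau=1+\varpi,\qquad \delta(z)=\varpi\,p(\varpi z),\qquad \delta^*(z)=z^4\delta(1/z). \]
The quartic $\delta$ is separable and its roots have absolute value $\rho:=|\varpi|^{-1}$. Also $\delta(0)=\varpi$ and $\delta^*(0)=q\varpi$. Consider the two surfaces in $\bbA^3_K$
\begin{align}
X_0&:\quad y\,\bigl(\tau(1+x^2)+hx-y\bigr)=\delta(x),\label{X0}\\
X_\infty&:\quad y'\bigl(\tau(1+x'^2)+h'x'-y'/q\bigr)=\delta^*(x').\label{Xinf}
\end{align}
The substitution
\begin{equation}\label{glue}
x'=1/x,\qquad y'=y/x^2,\qquad h'=h+(q^{-1}-1)\,y/x
\end{equation}
turns \eqref{Xinf} into \eqref{X0} divided by $x^4$. Let $X$ be the scheme obtained by gluing $\{x\ne0\}\subset X_0$ to $\{x'\neq0\}\subset X_\infty$ in this way. The morphism $x\colon X\to\bbP^1$ is affine, so $X$ is a variety.

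\begin{proposition}\label{prop:alg}
The variety $X$ is a smooth rational surface, it contains a closed affine line, and $\cO(X)=K$.
\end{proposition}

\subsection{Proof}
Over $x\in\Gm$, replace $h$ by the coordinate $w=\tau(1+x^2)+hx-y$. The equation becomes $yw=\delta(x)$, which is smooth because $\delta$ is separable. At $x=0$ the equation reads $(y-1)(y-\varpi)=0$, and at $x'=0$ it reads $(y'-q)(y'-q\varpi)=0$. These roots are simple. So $X$ is smooth along both fibers, each of which is a pair of affine lines. The open subset where $x\in\Gm$ and $y\neq 0$ is isomorphic to $\Gm^2$ and its complement is a curve. Thus $X$ is irreducible and rational.

Grade $K[x][y,h]$ by the degree in $(y,h)$, and $K[x'][y',h']$ by the degree in $(y',h')$. The substitution \eqref{glue} respects the gradings. The top-degree parts of the two equations are
\[ Q=y(hx-y),\qquad Q'=y'(h'x'-y'/q). \]
Represent a regular function on $X$ by polynomials $F(x,y,h)$ and $F'(x',y',h')$ of degree $\le n$, with $n\ge 0$ minimal. In $K[x^{\pm1}][y,h]$ the difference $F-F'$ is a multiple of the equation of $X_0$. Therefore the parts of degree $n$ satisfy $F_n\equiv F'_n \pmod Q$. Evaluate at $(y,h)=(0,1)$ and at $(y,h)=(x,1)$, where $Q$ vanishes:
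\[ c_1:=F_n(x,0,1)=F'_n(x',0,1),\qquad c_2:=F_n(x,x,1)=F'_n(x',x',q^{-1}). \]
Each $c_i$ is a polynomial both in $x$ and in $1/x$, hence a constant. Setting $x=0$ gives $c_2=c_1$, and setting $x'=0$ gives $c_2=q^{-n}c_1$.

Suppose $n\ge1$. Then $c_1=c_2=0$. By homogeneity $F_n$ vanishes on $y=0$ and on $y=hx$, so $Q$ divides $F_n$ in $K[x,y,h]$. Likewise $Q'$ divides $F'_n$. Subtracting multiples of the equations from $F$ and $F'$ lowers $n$, a contradiction. Hence $n=0$ and the function is the constant $c_1$. \qed

\section{The surface: the analytic side}\label{sec:an}

\subsection{Statement}
Let $\Theta=\diag(\alpha_1,\alpha_2)$ with $\alpha_1=1$ and $\alpha_2=\varpi$. The parameters were chosen so that
\begin{equation}\label{nonres}
|\alpha_j|\ne\rho^2|q|^m|\alpha_i|\qquad\text{for all } i,j\in\{1,2\},\ m\in\bbZ,
\end{equation}
which holds because $2\not\equiv0,\pm1\pmod 4$. Set
\[ H_{ij}=\{f\in\cO(\Gm^\an):\ \alpha_jf(z)=\alpha_iz^2f(qz)\}. \]
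For $f=\sum f_nz^n$ the condition is $\alpha_jf_n=\alpha_iq^{n-2}f_{n-2}$. Any choice of $f_0,f_1$ gives a solution with $|f_n|\le|q|^{n^2/4-O(|n|)}$, so $\dim_K H_{ij}=2$. For the same reason, the solutions with coefficients in an affinoid algebra $B$ form the module $H_{ij}\otimes_KB$. Define also
\[ \Delta_+=\prod_{n\ge0}\frac{\delta(q^nz)}{\varpi},\qquad \Delta_-=\prod_{n\ge1}\frac{\delta^*(q^n/z)}{q\varpi},\qquad \Delta=z\,\Delta_-\Delta_+. \]
The function $\Delta_+$ is entire in $z$, and $\Delta_-$ is entire in $1/z$. Since $|q|\rho<1<\rho$, they are units of the Tate algebras $K\{z\}$ and $K\{1/z\}$ respectively. They satisfy
\begin{equation}\label{Delta}
\varpi\,\Delta_+(z)=\delta(z)\,\Delta_+(qz),\qquad \varpi\,\Delta_-(qz)=\frac{\delta(z)}{qz^4}\,\Delta_-(z).
\end{equation}
All zeros of $\Delta$ have absolute value in $\rho|q|^{\bbZ}$.

After choosing bases, view $\xi\in H_{11}\otimes H_{22}$ and $\eta\in H_{12}\otimes H_{21}$ as $2\times2$ matrices. Let $\mu(f\otimes g)=fg$. Define a closed subscheme of $\bbA^8_K$ by
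\[ S=\{(\xi,\eta):\ \det\xi=\det\eta=0,\quad \mu(\xi)-\mu(\eta)=\Delta\}. \]
The last condition, read coefficient by coefficient, is a set of affine-linear equations.

\begin{theorem}\label{thm:iso}
The analytic spaces $X^\an$ and $S^\an$ are isomorphic.
\end{theorem}

Together with Proposition \ref{prop:alg} this gives Theorem \ref{A}. We shall compare functors of points. Below, $B$ is a strictly affinoid $K$-algebra, and \emph{locally} means on the members of a finite affinoid cover of $\Sp B$. Every Zariski cover of $\Spec B$ is refined by such a cover. A rigid space $Z$ is determined by the sheaf $B\mapsto Z(B)=\operatorname{Hom}(\Sp B,Z)$. An isomorphism of rigid analytifications is the same thing as one of Berkovich analytifications \cite[Theorem 1.6.1]{Berkovich}.

\subsection{Points of $X$ as $q$-difference systems}
For $m\ge1$ let $N_m=\diag(z^m,z^{1-m})$. Given $m$ and a matrix $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of functions of $z$, put
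\begin{equation}\label{Ainf}
A^\infty=z^{-2}N_m(z)A(z)N_m(qz)^{-1}
=z^{-2}\begin{pmatrix}q^{-m}a&q^{m-1}z^{2m-1}b\\ q^{-m}z^{1-2m}c&q^{m-1}d\end{pmatrix}.
\end{equation}

\begin{definition}
A \emph{system of type $m$} over $B$ is a matrix $A\in\Mat_2(B[z])$ such that
\[ A^\infty\in\Mat_2(B[1/z]),\qquad \det A=\delta,\qquad \tr A(0)=\tr A^\infty(\infty)=\tau. \]
A \emph{system} is a system of type $1$, and $N:=N_1$.
\end{definition}

Since $\det A^\infty=\delta/(qz^4)$, both $A(0)$ and $A^\infty(\infty)$ have the same characteristic polynomial as $\Theta$. Write $a=\sum a_nz^n$, and similarly for the other entries. In type $1$ the conditions say that $a,b,c,d$ have degrees at most $2,1,3,2$ and that
\[ ad-bc=\delta,\qquad a_0+d_0=\tau,\qquad a_2/q+d_2=\tau. \]

\begin{lemma}\label{lem:irr}
A system of type $m$ over a finite field extension of $K$ has $b\neq0$ and $m=1$.
\end{lemma}

\begin{proof}
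By \eqref{Ainf} we have $\deg a,\deg d\le2$ and $\deg b\le 3-2m$, so it is enough to rule out $b=0$. In that case $ad=\delta$, so $a$ has two roots of absolute value $\rho$, and $|a_0|=\rho^2|a_2|$. The matrices $A(0)$ and $A^\infty(\infty)$ are triangular, so $a_0=\alpha_j$ and $a_2=q^m\alpha_i$ for some $i,j$. This contradicts \eqref{nonres}.
\end{proof}

Let $G(B)$ be the group of matrices $g=\left(\begin{smallmatrix}1&0\\s&u\end{smallmatrix}\right)$ with $u\in B^\times$ and $s\in B[z]$ of degree $\le1$. For such $g$, the matrix $g_\infty:=NgN^{-1}$ lies in $\GL_2(B[1/z])$. Set $g\cdot A=g(z)A(z)g(qz)^{-1}$. Then $(g\cdot A)^\infty=g_\infty(z)A^\infty(z) g_\infty(qz)^{-1}$, so $G(B)$ acts on systems. The action changes $a$, $b$, $d$ into
\begin{equation}\label{action}
a-s(qz)\,b/u,\qquad b/u,\qquad d+s(z)\,b/u.
\end{equation}

\begin{lemma}\label{lem:X}
One can attach to each system $A$ over $B$ a point $\pi(A)\in X^\an(B)$, functorially in $B$, so that:
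\begin{enumerate}
\item every point of $X^\an(B)$ is locally of the form $\pi(A)$;
\item $\pi(A)=\pi(A')$ if and only if $A$ and $A'$ are locally in the same $G$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:irr}, the coefficients $b_0,b_1$ generate the unit ideal of $B$.

Suppose $b_1$ is invertible. By \eqref{action}, exactly one $g\in G(B)$ makes $b$ monic and $a$ constant. The trace conditions then give
\[ b=z-x,\qquad a=y,\qquad d=(\tau-y)+hz+\tau z^2 \]
for some $x,y,h\in B$. Conversely, these three entries extend to a system, necessarily unique, precisely when $z-x$ divides $ad-\delta$. This is equation \eqref{X0}.

Suppose $b_0$ is invertible. Then $b,zb,z^2$ is a basis of the polynomials of degree $\le2$, so exactly one $g$ brings $A$ to the form
\[ b=1-x'z,\qquad a=y'z^2,\qquad d=\tau+h'z+(\tau-y'/q)z^2. \]
A polynomial $\sum_{n\le4}e_nz^n$ is the product of $1-x'z$ by a polynomial of degree $\le3$ precisely when $\sum e_nx'^{\,4-n}=0$, and the quotient is unique. For $ad-\delta$ this is equation \eqref{Xinf}.

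Thus the orbits with $b_1$ invertible correspond bijectively to $X_0(B)$, and those with $b_0$ invertible to $X_\infty(B)$. Both coefficients are invertible exactly when $x$, or $x'$, is. In that case $x=1/x'$ is the root of $b$, and $a(x)$, $d(x)$ are $G$-invariant by \eqref{action}. Comparing their values in the two normal forms gives $y=y'x^2$ and $hx-y=h'x-y/q$, which is \eqref{glue}. So the two constructions glue, and (1) and (2) follow.
\end{proof}

\subsection{Points of $S$ as connection matrices}
A \emph{connection matrix} over $B$ is a $2\times2$ matrix $P$ of analytic functions on $\Gm^\an\times\Sp B$ with
\begin{equation}\label{P}
z^2\,\Theta\,P(qz)=P(z)\,\Theta,\qquad \det P=\Delta.
\end{equation}
The first equation means that $P_{ij}\in H_{ij}\otimes B$. Hence $P$ defines a point
\[ \sigma(P)=(P_{11}\otimes P_{22},\ P_{12}\otimes P_{21})\in S(B)=S^\an(B). \]

\begin{lemma}\label{lem:S}
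Every point of $S(B)$ is locally of the form $\sigma(P)$. Two connection matrices satisfy $\sigma(P)=\sigma(P')$ if and only if locally $P'=D'PD$ with $D,D'\in\GL_2(B)$ diagonal.
\end{lemma}

\begin{proof}
Let $L$ be a finite extension of $K$. We claim that no $f\in H_{ij}\otimes L$ divides $\Delta$ in the ring of analytic functions on $\Gm$ over $L$. Such an $f$ would have no zero in $|q|\rho<|z|<\rho$. By the theory of Newton polygons, there would be $C>0$ and $m\in\bbZ$ with $\max_n|f_n|r^n=Cr^m$ for all $r\in[|q|\rho,\rho]$. Taking this norm at $r=\rho$ in $\alpha_jf(z)=\alpha_iz^2f(qz)$ gives $|\alpha_j|=\rho^2|q|^m|\alpha_i|$, against \eqref{nonres}.

Let $(\xi,\eta)\in S(B)$. Modulo a maximal ideal both are pure tensors. By the claim and the equation $\mu(\xi)-\mu(\eta)=\Delta$, neither of them vanishes there. So locally each of the matrices $\xi,\eta$ has an invertible entry. A $2\times2$ matrix with zero determinant and an invertible entry is a pure tensor, and its factors are unique up to a unit. This proves the first assertion. It also shows that if $\sigma(P)=\sigma(P')$, then locally there are units $s,t$ with
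\[ P'=\begin{pmatrix}sP_{11}&tP_{12}\\t^{-1}P_{21}&s^{-1}P_{22}\end{pmatrix}=\diag(1,(st)^{-1})\,P\,\diag(s,t). \]
Conversely, $P'=D'PD$ forces $\det(DD')=1$, and then $\sigma(P')=\sigma(P)$.
\end{proof}

\subsection{From systems to connection matrices}

\begin{definition}
A \emph{solution} of a system $A$ is a pair $(V,Y)$ of $2\times 2$ matrices over $B$, with $Y$ entire in $z$ and $V$ entire in $1/z$, such that $Y(0)$ and $V(\infty)$ are invertible and
\begin{equation}\label{sol}
Y(z)\,\Theta=A(z)\,Y(qz),\qquad \Theta\,V(qz)=V(z)\,A^\infty(z).
\end{equation}
If moreover $P=VNY$ has determinant $\Delta$, we call $(A,V,Y)$ a \emph{solved system}.
\end{definition}

By \eqref{Ainf} and \eqref{sol} we have $z^2\Theta P(qz)=V(z)N(z)A(z)Y(qz)=P(z)\Theta$. So the matrix $P$ of a solved system is a connection matrix.

\begin{lemma}\label{lem:direct}
Every system $A$ locally extends to a solved system. If $(V,Y)$ is a solution of $A$, then its solutions are the pairs $(D'V,YD)$ with $D,D'\in\GL_2(B)$ diagonal.
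\end{lemma}

\begin{proof}
As $1-\varpi$ is a unit, $B^2$ is the direct sum of two eigenmodules of $A(0)$, each projective of rank one. So locally there is $C\in\GL_2(B)$ with $A(0)C=C\Theta$. It is unique up to right multiplication by an invertible diagonal matrix.

Write $A=\sum_{k\le3}A_kz^k$ and look for $Y$ with $Y(0)=C$. For the $j$-th column $\sum y_nz^n$ of $Y$, the equation reads
\[ (\alpha_j-q^nA_0)\,y_n=\sum_{k=1}^3q^{n-k}A_k\,y_{n-k}\qquad(n\ge1), \]
with $y_n=0$ for $n<0$. The matrix on the left is $C(\alpha_j-q^n\Theta)C^{-1}$, and $|\alpha_j-q^n\alpha_i|=|\alpha_j|$. It is therefore invertible, with inverse bounded independently of $n$. Hence there is exactly one formal solution, and for some constant $M$
\[ \|y_n\|\le M|q|^n\max_{1\le k\le3}\|y_{n-k}\|. \]
Given $r\ge1$, we have $M|q|^nr^3\le1$ for large $n$, so the sequence $r^n\|y_n\|$ is bounded. Thus $Y$ is entire.

The equation for $V$ has the same shape. Indeed, for $\tilde Y(t)=V(1/t)^{\mathsf T}$ and $\tilde A(t)=A^\infty(1/(qt))^{\mathsf T}$ it becomes $\tilde Y(t)\Theta=\tilde A(t)\tilde Y(qt)$. This gives local existence of solutions, and the second assertion.

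Finally take determinants in \eqref{sol} and compare with \eqref{Delta}. The series $\det Y/\Delta_+\in B[[z]]^\times$ and $\det V/\Delta_-\in B[[1/z]]^\times$ are invariant under $z\mapsto qz$, so they are constant. Therefore $\det(VNY)\in B^\times\Delta$, and rescaling a column of $Y$ makes it equal to $\Delta$.
\end{proof}

The last paragraph also shows that any solution has $Y\in\GL_2(B\{z\})$ and $V\in\GL_2(B\{1/z\})$.

\begin{lemma}\label{lem:unique}
If two solved systems $(A,V,Y)$ and $(A',V',Y')$ have the same connection matrix, then $A'\in G(B)\cdot A$.
\end{lemma}

\begin{proof}
Let $g=Y'Y^{-1}\in\GL_2(B\{z\})$. On the circle $|z|=1$,
\[ \begin{pmatrix}g_{11}&zg_{12}\\ g_{21}/z&g_{22}\end{pmatrix}=NgN^{-1}=V'^{-1}V\in\GL_2(B\{1/z\}). \]
So $g_{11}$ and $g_{22}$ are constant, $g_{12}=0$, and $g_{21}$ is a polynomial of degree $\le1$. Thus $g_{11}$ is a unit and $g/g_{11}\in G(B)$. By \eqref{sol},
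\[ A'=Y'(z)\,\Theta\,Y'(qz)^{-1}=g(z)A(z)g(qz)^{-1}=(g/g_{11})\cdot A. \qedhere\]
\end{proof}

\subsection{From connection matrices to systems}

\begin{lemma}\label{lem:inverse}
Every connection matrix $P$ locally comes from a solved system.
\end{lemma}

\begin{proof}
\emph{Step 1.} Assume that on the circle $|z|=1$ there is a factorization
\begin{equation}\label{fact}
P=VN_mY,\qquad V\in\GL_2(B\{1/z\}),\quad Y\in\GL_2(B\{z\}),\quad m\ge1.
\end{equation}
Then $Y=N_m^{-1}V^{-1}P$ converges on every annulus $1\le|z|\le r$, so it is entire. Similarly $V=PY^{-1}N_m^{-1}$ is entire in $1/z$, and \eqref{fact} holds on all of $\Gm$. The unit $\det Y/\Delta_+=\Delta_-/\det V$ belongs to $B\{z\}\cap B\{1/z\}=B$. Define
\[ A=Y(z)\,\Theta\,Y(qz)^{-1}\in\Mat_2(B\{z\}). \]
Substituting \eqref{fact} into \eqref{P} gives, on the circle,
\[ A^\infty=V(z)^{-1}\,\Theta\,V(qz)\in\Mat_2(B\{1/z\}). \]
Comparing Laurent expansions in \eqref{Ainf}, we find that $A$ is a polynomial in $z$ and $A^\infty$ a polynomial in $1/z$. Both $A(0)$ and $A^\infty(\infty)$ are conjugate to $\Theta$, and $\det A=\varpi\Delta_+(z)/\Delta_+(qz)=\delta$. So $A$ is a system of type $m$. When $m=1$, the triple $(A,V,Y)$ is a solved system with matrix $P$.

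It remains to obtain \eqref{fact} locally with $m=1$. Since $\Delta$ is invertible on the circle, $P$ is the transition matrix of a vector bundle $E_P$ on the analytic projective line over $B$, trivialized on $|z|\le1$ and on $|z|\ge1$. Giving a factorization \eqref{fact} amounts to giving an isomorphism $E_{N_m}\cong E_P$. Analytification is an equivalence on coherent sheaves over a proper $B$-scheme \cite{Kopf}, so we may regard these bundles as algebraic bundles on $\bbP^1_B$.

\smallskip
\emph{Step 2.} Suppose $B$ is a field. Vector bundles on $\bbP^1_B$ are sums of line bundles, so $P=V\diag(z^m,z^n)Y$ with $m\ge n$ and $V,Y$ invertible on their discs. Taking determinants, $z^{m+n-1}$ is the product of a unit of $B\{z\}$ and a unit of $B\{1/z\}$. In such units the constant term is strictly dominant, whence $m+n=1$. Step 1 yields a system of type $m$, and Lemma \ref{lem:irr} gives $m=1$.

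\smallskip
\emph{Step 3.} For general $B$, Step 2 shows that $E_P$ and $E_N$ are isomorphic over each closed point of $\Spec B$. On such a fiber $\mathcal{H}om(E_N,E_P)$ is $\cO(-1)\oplus\cO^2\oplus\cO(1)$, whose $\rH^1$ vanishes. By cohomology and base change, an isomorphism on the fiber lifts to a homomorphism $E_N\to E_P$ over a Zariski neighborhood of the point. The zero locus of its determinant is proper over the base and misses the fiber. So it is an isomorphism over a smaller neighborhood, and Step 1 applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iso}}
Let $\Sigma$ be the presheaf of solved systems. It has two maps
\[ X^\an\longleftarrow\Sigma\longrightarrow S^\an, \]
which send $(A,V,Y)$ to $\pi(A)$ and to $\sigma(VNY)$. The first is locally surjective by Lemmas \ref{lem:X} and \ref{lem:direct}, and the second by Lemmas \ref{lem:S} and \ref{lem:inverse}. Let us check that they identify the same pairs. Take solved systems $(A,V,Y)$ and $(A',V',Y')$, with matrices $P$ and $P'$. Both targets are sheaves, so we may argue locally.

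If $\pi(A)=\pi(A')$, write $A'=g\cdot A$. Then $(Vg_\infty^{-1},gY)$ is a solution of $A'$, and $Vg_\infty^{-1}NgY=P$. Lemma \ref{lem:direct} gives $P'=D'PD$, so $\sigma(P)=\sigma(P')$.

If $\sigma(P)=\sigma(P')$, write $P'=D'PD$. Then $(A,D'V,YD)$ is a solved system with matrix $P'$. Lemma \ref{lem:unique} gives $\pi(A)=\pi(A')$.

Hence $X^\an$ and $S^\an$ are both the sheafification of the same quotient of $\Sigma$. \qed

\section{Lifting sections: where the argument breaks}\label{sec:error}

Let $R$ be the valuation ring of $K$. Take an admissible formal $R$-scheme $Z$, an effective Cartier divisor $D$ flat over $R$, and a vector bundle $F$. Write $Z_n$ for the reduction of $Z$ modulo $\varpi^n$, and let $C(F)$ be the cokernel of $\Gamma(Z_2,F)\to\Gamma(Z_1,F)$. A special case of \cite[Lemma 3.5(2)]{MP} asserts that $C(F)\to C(F(D))$ is injective. In words, a section that lifts once a pole is allowed would lift without it. That lemma is what bounds the order of poles in the proof of \cite[Theorem 3.3]{MP}, from which D is derived.

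The assertion already fails on the formal projective line, with $D$ the section at infinity. Let $F$ be an extension
\[ 0\longrightarrow\cO(-2)\longrightarrow F\longrightarrow\cO\longrightarrow0 \]
with class $\varpi\in R\cong\rH^1(\bbP^1_R,\cO(-2))$. The cohomology sequence identifies $\Gamma(Z_n,F)$ with the kernel of multiplication by $\varpi$ on $R/\varpi^n$. The map $\Gamma(Z_2,F)\to\Gamma(Z_1,F)$ is therefore zero, and $C(F)=R/\varpi\ne0$. On the other hand $\cO(-1)$ has no cohomology, so $\Gamma(Z_n,F(D))=\Gamma(Z_n,\cO(1))=(R/\varpi^n)^2$ and $C(F(D))=0$.

The proof in \cite{MP} is a diagram chase. It needs the upper row of the diagram to be exact in the middle, and this need not be so, because sections of $F(D)$ on $D_1$ do not always extend to $Z_1$.

\section{Two corrected statements}

Besides standard scheme theory, this section uses three published results.
\begin{itemize}
\item \emph{Kiehl's Theorem B} \cite{Kiehl}. Coherent sheaves on a closed analytic subspace of $\bbA^{n,\an}_K$ have no higher cohomology.
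\item \emph{Riemann's second extension theorem} \cite{Lutkebohmert}. On a normal rigid space, analytic functions extend across closed analytic subsets of codimension $\ge2$.
\item \emph{Koh's theorem} \cite[Theorem 1]{Koh}. Let $I$ be an ideal in a finitely generated algebra $\Lambda_0$ over a field. If $I\Lambda$ has a minimal prime of height $\ge n$ for some Noetherian $\Lambda_0$-algebra $\Lambda$, then the same holds for some finitely generated $\Lambda_0$-algebra.
\end{itemize}
The last two serve only for the Noetherian case of S$_3$.

\subsection{Proof of Theorem \ref{B}}
Fix a closed embedding $\iota\colon X^\an\to\bbA^{n,\an}_K$.

\smallskip
\emph{Step 1: \textup{S$_1$}.} Let $Y\subset X$ be a finite closed subscheme. Polynomials in the coordinates of $\iota$ surject onto $\cO(Y)$. By density the image of $\cO(X)$ is dense in the finite-dimensional space $\cO(Y)$, hence equal to it. In particular $\cO(X)$ separates the points of $X(\bar K)$. Finitely many functions suffice for this, because $X\times X$ is Noetherian. They define a quasi-finite separated morphism to an affine space, and $X$ is quasi-affine by Zariski's main theorem.

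\smallskip
\emph{Step 2: \textup{S$_2$}.} Let $Y\subset X$ be a closed subscheme of dimension $\le1$. Let $C$ be the normalization of the one-dimensional part of $Y_\red$, and $\bar C$ its normal compactification. We claim that for each $c\in\bar C\smallsetminus C$, some $f\in\cO(X)$ has a pole at $c$.

Suppose not. Choose a connected strictly affinoid neighborhood $\Omega$ of $c$ with $\Omega\smallsetminus\{c\}\subset C^\an$. Its Shilov boundary $\partial\Omega$ is finite and does not contain the rigid point $c$. By the maximum principle,
\[ |f(\omega)|\le\max_{\partial\Omega}|f|\qquad\text{for } \omega\in\Omega\smallsetminus\{c\} \text{ and } f\in\cO(X). \]
By density the inequality holds for all $f\in\cO(X^\an)$, so $\iota$ is bounded on $\Omega\smallsetminus\{c\}$. The map $C^\an\to\bbA^{n,\an}_K$ is finite, hence $\Omega\smallsetminus\{c\}$ lies in a compact subset of $C^\an$. This is absurd, since its closure in $\bar C^\an$ contains $c$.

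Take an immersion of $X$ into an affine space, given by Step 1, and add one such $f$ for each $c$ as a further coordinate. We get an immersion $X\to\bbA^r_K$ for which $C\to\bbA^r_K$ is proper. Then $Y\to\bbA^r_K$ is an immersion with closed image, that is, a closed immersion. So $Y$ is affine and $\cO(X)\to\cO(Y)$ is surjective.

\smallskip
\emph{Step 3: $\cO(X)$ finitely generated.} By Step 1, $X$ is a dense open subset of the variety $X'=\Spec\cO(X)$. If $X\neq X'$, some integral closed curve $Y'\subset X'$ meets both $X$ and its complement. By Step 2 the curve $Y=Y'\cap X$ is affine and $\cO(X')\to\cO(Y)$ is surjective. Thus $Y$ is closed in $X'$, a contradiction.

\smallskip
\emph{Step 4: $\Lambda=\cO(X_\red)$ Noetherian.} From now on we only use that $X$ is Stein and quasi-affine, so we may assume $X$ reduced. Write $X=\bigcup_i D(f_i)\subset\Spec\Lambda$ with finitely many $f_i$. Choose a finitely generated subalgebra $\Lambda_0\subset\Lambda$ containing the $f_i$ such that $\Lambda_0[1/f_i]=\Lambda[1/f_i]$ for all $i$. Let $I\subset\Lambda_0$ be the ideal generated by the $f_i$. Then $X$ is the complement of $V(I)$ in $\Spec\Lambda_0$, and of $V(I\Lambda)$ in $\Spec\Lambda$.

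Assume $X$ is not affine, so that $I\Lambda\ne\Lambda$. The equality $\Lambda=\cO(X)$ means that $\rH^0_I(\Lambda)=\rH^1_I(\Lambda)=0$. So $I\Lambda$ has depth, hence height, at least $2$. Apply Koh's theorem, pass to a suitable irreducible component, localize and normalize. This gives a normal integral variety $W$ and a morphism $\varphi\colon W\to\Spec\Lambda_0$ such that the complement of $U=\varphi^{-1}(X)$ is non-empty of codimension $\ge2$.

The map $\iota\circ\varphi$ extends from $U^\an$ to $W^\an$ by the extension theorem. As $U^\an$ is dense, the extension takes values in the closed set $\iota(X^\an)$. We obtain a continuous map $W^\an\to X^\an$ that agrees with $\varphi^\an$ on $U^\an$, hence everywhere, since $(\Spec\Lambda_0)^\an$ is Hausdorff. Thus $U=W$, a contradiction. \qed

\subsection{Proof of Theorem \ref{C}}
Since $k$ is trivially valued, each ball $K_\varepsilon=\{a\in K:|a|<\varepsilon\}$ is a $k$-subspace of $K$. Let $\lambda\colon K\to K$ be a $k$-linear map that kills some $K_\varepsilon$. Applying $\lambda$ to the coefficients of entire series in $t=(t_1,\dots,t_n)$ gives a $k[t]$-linear map $\cO(\bbA^{n,\an}_K)\to K[t]$ with open kernel.

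Let $U\subset T$ be an affine open subset, embedded as a closed subscheme of $\bbA^n_k$. A finite presentation of the $k[t]$-module $F(U)$ and Kiehl's theorem give
\[ \Gamma(U_K^\an,F_K^\an)=F(U)\otimes_{k[t]}\cO(\bbA^{n,\an}_K). \]
By the open mapping theorem, this space is a topological quotient of some $\cO(\bbA^{n,\an}_K)^r$. So $\lambda$ induces an additive map
\[ \lambda_U\colon\Gamma(U_K^\an,F_K^\an)\longrightarrow F(U)\otimes_kK. \]
It has open kernel, and it equals $\mathrm{id}\otimes\lambda$ on the dense subspace $F(U)\otimes_kK$. These two properties determine $\lambda_U$, and for the same reason the maps $\lambda_U$ commute with restrictions. For a finite affine cover of $T$, they thus define a morphism $\lambda_*$ from the analytic \v Cech complex of $F_K$ to the algebraic one.

For density, let $\lambda^\varepsilon$ be a $k$-linear projector of $K$ with kernel $K_\varepsilon$. Then $|a-\lambda^\varepsilon(a)|\le\min(\varepsilon,|a|)$ for all $a\in K$. It follows that $\lambda^\varepsilon_*f\to f$ as $\varepsilon\to0$ for every entire series $f$, and therefore for every $f\in\Gamma(X^\an,F_K^\an)$. Each $\lambda^\varepsilon_*f$ is a global algebraic section.

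For affineness, choose $\lambda\colon K\to k$ with $\lambda(K_1)=0$ and $\lambda(1)=1$. Then $\lambda_*$ retracts the analytic \v Cech complex onto the \v Cech complex of $F$ on $T$. So $\rH^1(T,F)$ injects into $\rH^1(X^\an,F_K^\an)$, which vanishes when $X$ is Stein. As $F$ is arbitrary, $T$ is affine by Serre's criterion, and so is $X$. \qed

\end{document}
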